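# Strict concavity and analyticity of the mean field entropy, and ensemble equivalence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman proved that the entropy $S(e)$ of a mean field model on $\mathbb R^{2n}$ with circle-invariant plurisubharmonic data is concave at high energies. We prove that it is real-analytic with $S''<0$, and that each such energy carries exactly one maximum entropy measure. On compact domains no further hypothesis is needed. On unbounded domains we assume an exponential moment. For isotropic models we obtain analyticity and $S''<0$ in every dimension $d\ge2$, including $d=3$. Using the recently proved logarithmic Brunn–Minkowski inequality, we also obtain concavity for arbitrary norms and arbitrary symmetric convex containers.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a domain with a probability measure $\mu_0=e^{-\psi}dx$, a symmetric pair potential $W$ and an exterior potential $V$. Write $D(\nu|m)=\int\log(d\nu/dm)\,d\nu$ and $D(\nu)=D(\nu|\mu_0)$. Let $\mathcal M$ be the set of probability measures with $D(\nu)<\infty$. Throughout we assume

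$$\iint e^{\varepsilon(|W(x,y)|+|V(x)|)}\,d\mu_0(x)\,d\mu_0(y)<\infty\quad\text{for some }\varepsilon>0.\tag{C}$$

Put $K(x,y)=-W(x,y)-V(x)-V(y)$ and $K\nu=\int K(\cdot,y)\,d\nu(y)$. The energy, entropy and free energy are

$$E(\nu)=-\tfrac12\iint K\,d\nu\,d\nu,\qquad S(e)=-\inf\{D(\nu):E(\nu)=e\},\qquad F_\gamma=D-\gamma E .$$

Here $\nu$ ranges over $\mathcal M$, where $E$ is finite by (C). The inverse temperature is $-\gamma$. A measure attaining $S(e)$ is a *maximum entropy measure*. An *equilibrium at $\gamma$* is a solution $\mu\in\mathcal M$ of the mean field equation

$$\mu=Z^{-1}e^{-\gamma K\mu}\mu_0 .$$

Let $e_0=E(\mu_0)$, $e_{\min}=\inf E$ and $e_{\max}=\sup E$. To exclude trivial models we assume $e_0<e_{\max}$.

Fix $a\in(0,\infty)^n$. For $\tau\in\mathbb C$ and $z\in\mathbb C^n$ put $\tau\cdot z=(e^{a_1\tau}z_1,\dots,e^{a_n\tau}z_n)$. Let $G$ be the closure of the group of rotations $z\mapsto i\theta\cdot z$, acting diagonally on products. "Invariant" means $G$-invariant. "Psh" means plurisubharmonic and not identically $-\infty$. We use three hypotheses, the first two from Berman [2].

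* **(MA)** *Main Assumptions.* $\Omega=\{\phi<0\}\subset\mathbb C^n$ contains $0$, where $\phi$ is continuous, invariant and psh on $\mathbb C^n$. The functions $\psi$ and $-V$ on $\Omega$, and $-W$ on $\Omega^2$, are invariant and psh.
* **(HA)** *Homogeneous Assumptions.* $\Omega=\{|x|<R\}\subset\mathbb R^d$ with $R\le\infty$. The functions $\psi$ and $-V$ are convex nondecreasing functions of $\log|x|$, and $-W$ is such a function of $\log|x-y|$.
* **(PD)** $E$ is convex (weak positive definiteness of $W$), and $\iint e^{tK}d\mu_0\,d\mu_0<\infty$ for all $t>0$.

In [2] the data are psh near $\overline\Omega$. If $\overline\Omega$ is compact, the integrability in (PD) is then automatic, and so is (C), by fact (B) in Section 2. For a Gaussian prior, (C) allows quadratic growth.

Berman defines $S$ using compactly supported measures. This gives the same function on every open interval where $S$ is continuous: truncate nearly optimal measures with energies on both sides of $e$, and mix them.

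### Previous results

Eyink and Spohn [12] proved concavity of $S$ for $e\le e_0$ when $W$ is continuous and weakly positive definite. Caglioti, Lions, Marchioro and Pulvirenti [7] treated high energies for planar point vortices, using the Liouville equation.

To my knowledge, the best general results remain those of Berman [2]:

* Under (MA), $S$ is concave on $[e_0,e_{\max})$ (Theorem 6.9). It is globally concave if $W$ is also weakly positive definite (Theorem 7.1). This covers (HA) only for even $d$.
* Strict concavity at high energies is obtained under (HA), on even-dimensional balls, with an extra strictness hypothesis (Theorem 9.3). It rests on a uniqueness theorem from a paper listed as in preparation.
* Existence of maximum entropy measures at high energies is stated for $W$ translation invariant up to a bounded term (§8.4).

### New results

**Theorem 1.** *Assume (MA). There is $\gamma_c\in(0,\infty]$ with the following properties.*

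1. *For $0\le\gamma<\gamma_c$, $F_\gamma$ has exactly one minimizer $\mu_\gamma$. It is invariant, and it is the only invariant equilibrium. For $\gamma\ge\gamma_c$ there is no minimizer.*
2. *The map $\gamma\mapsto E(\mu_\gamma)$ is an increasing real-analytic bijection from $[0,\gamma_c)$ onto $[e_0,e_{\max})$. Moreover $\mu_\gamma$ is the unique maximum entropy measure at its energy.*
3. *The restriction of $S$ to $[e_0,e_{\max})$ is real-analytic, with $S'(E(\mu_\gamma))=-\gamma$ and $S''<0$.*
4. *If (PD) also holds, then on all of $(e_{\min},e_{\max})$ the function $S$ is real-analytic, $S''<0$, and maximum entropy measures exist and are unique.*

Concavity alone allows affine pieces and corners. Theorem 1 excludes phase transitions of every order, as well as breaking of the rotational symmetry. It applies, for example, to the logarithmic interaction and its regularizations in [2], on a ball or with a Gaussian prior.

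**Theorem 2.** *Assume (HA) in any dimension $d\ge2$. Then $S$ is real-analytic with $S''<0$ on $[e_0,e_{\max})$, and on $(e_{\min},e_{\max})$ if (PD) holds. At each such energy there is exactly one radial maximum entropy measure.*

For the last result, let $\mathcal L$ be the class of finite sums $\sum_k\chi_k(\log p_k)$. Here each $p_k$ is a nonzero seminorm, and $\chi_k$ is convex and nondecreasing on the range of $\log p_k$.

**Theorem 3.** *Let $d\ge1$ and let $\Omega=-\Omega$ be convex. Suppose that $-V$ and $-W$ belong to $\mathcal L$, on $\Omega$ and $\Omega^2$ respectively. Suppose that $\psi$ is the sum of an even convex function and a function in $\mathcal L$. Then $S$ is concave on $[e_0,e_{\max})$, and on $(e_{\min},e_{\max})$ if $E$ is convex.*

No continuous symmetry is required here. Examples are $W=-\log\|x-y\|$, $-\log(\delta+\|x-y\|)$ and $-\|x-y\|^\alpha$ with $\alpha>0$, for any norm, with the uniform measure on any symmetric convex body.

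Theorem 3 uses the logarithmic Brunn–Minkowski inequality from the 2026 preprints [17, 16]. Theorems 1 and 2 do not.

### Method

We show that every invariant equilibrium is strictly stable (Section 3). We then show that it is the global minimizer, because Hörmander's estimate for $N$ particles forbids free energy barriers (Section 4). Continuation in $\gamma$ completes the proof.

Continuation through nondegenerate solutions is familiar from Bando–Mabuchi [1] and Suzuki [19]. Combining $L^2$ estimates with rotational symmetry goes back to Berndtsson and Cordero-Erausquin [4, 9]. Boursier and Leblé [6] recently used Hörmander's estimate in a uniqueness proof for the planar one-component plasma. The mixture argument for Theorem 3 is in the spirit of Eskenazis–Nayar–Tkocz [11].

## 2. Preliminaries

Sections 2–5 assume (MA).

### Domains and weights

An invariant psh function $u$ is convex and nondecreasing along the rays $t\mapsto t\cdot z$. Indeed, $u(\tau\cdot z)$ is subharmonic in $\tau$, independent of $\operatorname{Im}\tau$, and bounded above as $\operatorname{Re}\tau\to-\infty$.

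Applied to $\phi$, this shows that $\partial\Omega$ is Lebesgue null and $\Omega=\operatorname{int}\overline\Omega$. It also shows that $\Omega$ is *admissible*: it is pseudoconvex, contains $0$, and is stable under $z\mapsto\tau\cdot z$ for $\operatorname{Re}\tau\le0$.

Average a smooth strictly psh exhaustion function over $G$ and take regular sublevel sets. This gives smooth, strictly pseudoconvex, admissible domains $Y_k\Subset\Omega$ increasing to $\Omega$. Products of admissible domains are admissible, as are their intersections with the balls $\mathbb B_R=\{|z|<R\}$.

For psh $u$, let $u^\delta$ be its radial mollification, which decreases to $u$ as $\delta\downarrow0$. Write $Lu(\xi)=\sum u_{j\bar l}\,\xi_j\bar\xi_l$ for the Levi form.

A function has *weight* $\ell$ if $f(i\theta\cdot z)=e^{i\ell\theta}f(z)$. A vector field $\xi=\sum\xi_j\partial_{z_j}$ has weight $\ell$ if each $\xi_j$ has weight $\ell+a_j$. A holomorphic function of weight $\ell$ on an admissible domain is a combination of the finitely many monomials $z^\alpha$ with $\sum a_j\alpha_j=\ell$. In particular it is constant if $\ell\le0$.

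### Cited facts

Let $Y$ be admissible, $\varphi$ invariant and psh, and $m=e^{-\varphi}dx$ finite on $Y$. Let $\Pi$ be the orthogonal projection of $L^2(m)$ onto holomorphic functions. It preserves weights. So if $f$ has weight $\ell\le0$, then $\Pi f$ is the mean of $f$.

**(B)** *If $u$ is invariant and psh on $Y$, then $t\mapsto\log m\{u<t\}$ is concave.* In particular $e^{-\varepsilon u}\in L^1(m)$ for some $\varepsilon>0$. See [2, Proposition 6.5 and the proof of Theorem 6.7], based on [3, 4].

**(H1)** *If $Y$ is bounded and $g,\bar\partial g\in L^2(m)$, then $\|g-\Pi g\|_{L^2(m)}\le2\operatorname{diam}(Y)\,\|\bar\partial g\|_{L^2(m)}$.* This is Hörmander's estimate [14].

**(H2)** *Suppose that $Y$ is bounded, smooth and strictly pseudoconvex, and $\varphi\in C^\infty(\overline Y)$. If $f\in L^2(m)$ has weight $\ell$ and $\Pi f=0$, there is an $L^2$ vector field $\xi$ of weight $\ell$ such that*

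$$\int fg\,dm=\int\xi(g)\,dm\quad(g\in C^1(\overline Y)),\qquad \int\big(|\bar\partial\xi|^2+L\varphi(\xi)\big)dm\le\int|f|^2dm .$$

Here $|\bar\partial\xi|^2=\sum|\partial\xi_j/\partial\bar z_l|^2$. To obtain $\xi$, take the unique $\bar\partial$-closed form $\sum\xi_jd\bar z_j$ that $\bar\partial^*_\varphi$ maps to $f$. Uniqueness gives the weight. The inequality is that of Morrey–Kohn–Hörmander [14], [8, Chapter 4].

**(LD)** *Let $\hat\mu_N=\frac1N\sum\delta_{x_i}$, let $X$ be compact, and let $\Phi$ be weakly continuous on the probability measures on $X$. Then*

$$\tfrac1N\log\int_{X^N\cap\{\hat\mu_N\in A\}}e^{N\Phi(\hat\mu_N)}d\mu_0^{\otimes N}$$

*has $\liminf\ge-\inf_A(D-\Phi)$ for open $A$, and $\limsup\le-\inf_A(D-\Phi)$ for closed $A$.* This is the Sanov–Varadhan theorem [10].

### Entropy estimates

We use the inequality $\int u\,d\nu\le D(\nu|m)+\log\int e^udm$ repeatedly. Put $B(\sigma,\sigma')=\iint K\,d\sigma\,d\sigma'$ and $B(\sigma)=B(\sigma,\sigma)$. When a reference measure is fixed, we identify measures with their densities.

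Call a probability measure $m$ *good* if $e^{\varepsilon|K|}\in L^1(m\otimes m)$ for some $\varepsilon>0$. By Jensen's inequality, $h(x)=1+\|K(x,\cdot)\|_{L^2(m)}$ then satisfies

$$\|h^k\|_{L^2(m)}\le C^kk!\qquad(k\ge1),\tag{1}$$

so $h$ is exponentially integrable. Define

$$H(f)=\int|f|\Big(1+\log\frac{|f|}{\|f\|_1}\Big)dm,\qquad\mathcal N(f)=\int|f|\log(3+|f|)\,dm .$$

The entropy inequality on $m\otimes m$ and on $m$ gives

$$|B(f,g)|\le C\big(\|f\|_1H(g)+\|g\|_1H(f)\big),\qquad\int h|f|\,dm\le CH(f).\tag{2}$$

We also have $H(f)\le2\mathcal N(f)+\|f\|_1\log(1/\|f\|_1)$ and, by Jensen's inequality, $H(f)\le2\|f\|_2$.

For $\nu\in\mathcal M$ the function $K\nu$ is psh, and the same holds for restrictions of $\nu$. Indeed, take $m=\mu_0$. The sub-mean inequality gives $K(x,y)\le Ch(y)$ locally uniformly in $x$, and $h\in L^1(\nu)$, so Fatou's lemma and Fubini's theorem apply.

If $\mu$ is an equilibrium at $\gamma$, expanding the energy gives

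$$F_\gamma(\nu)-F_\gamma(\mu)=D(\nu|\mu)+\tfrac\gamma2B(\nu-\mu)\qquad(\nu\in\mathcal M).\tag{3}$$

**Lemma 4.** *Let $\mu$ be an invariant equilibrium at $\gamma$, where $\gamma\ge0$ or (PD) holds. If $D(\mu)\le M$ and $|\gamma|\le M$, then $\|d\mu/d\mu_0\|_{L^p(\mu_0)}\le C$, where $p>1$ and $C$ depend only on $M$ and the model. In particular $\mu$ is good.*

*Proof.* Let $\gamma\ge0$. Then $\mu=e^{-v}\mu_0$ with $v$ invariant and psh. Since $\int v_+e^{-v}d\mu_0\le1$, we have $\int|v|\,d\mu\le M':=M+2$. Hence $\mu\{v<2M'\}\ge\frac12$ and $\mu\{v<-4M'\}\le\frac14$. By (B),

$$\mu\{v<t\}\le2^{(t+4M')/(6M')}\qquad(t\le-4M').$$

This bounds $\int e^{-v/(12M')}d\mu$, as required.

Let $\gamma<0$. The entropy inequality gives $\int e^{tK\mu}d\mu_0\le e^M\iint e^{tK}d\mu_0\,d\mu_0$ for $t>0$. Also $\log Z\ge|\gamma|B(\mu,\mu_0)\ge-C$, by Jensen's inequality and (2). So $p=2$ works.

Goodness follows from (C) and Hölder's inequality. ∎

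**Lemma 5.** *If $\nu_j\to\mu$ weakly and $D(\nu_j)$ is bounded, then $B(\nu_j-\mu)\to0$.*

*Proof.* Take $m=\mu_0$ and let $f_j$ be the density of $\nu_j-\mu$. Then $\mathcal N(f_j)$ is bounded, so $f_j\to0$ weakly in $L^1$. Fix a large $M$. Along a subsequence of any given subsequence, $f_j1_{\{|f_j|>M\}}$ converges weakly to some $g$. Put

$$r_j=f_j1_{\{|f_j|>M\}}-g,\qquad p_j=f_j-r_j .$$

Then $|p_j|\le2M$, and $p_j\to0$ weak-$*$ in $L^\infty$. Also $\|r_j\|_1\le C/\log M$ and $\mathcal N(r_j)\le C$, with $C$ independent of $M$. By (2), $|B(r_j)|\le C/\log M$.

The functions $K(x,\cdot)/h(x)$ with $h(x)<\infty$ are psh and bounded in $L^2(\mu_0)$. They are therefore relatively compact in $L^1_{\rm loc}$, and by uniform integrability in $L^1(\mu_0)$. It follows that $|K(p_j\mu_0)|\le\varepsilon_jh$ with $\varepsilon_j\to0$. By (2),

$$B(f_j)-B(r_j)=B(p_j,2f_j-p_j)\to0 .$$

Now let $M\to\infty$. ∎

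## 3. Invariant equilibria are strictly stable

Let $\mu$ be an invariant equilibrium as in Lemma 4. Let $L^2_0(\mu)$ be the space of mean-zero functions. Define $T$ on it by $\langle Tf,g\rangle=B(f\mu,\bar g\mu)$. Since $\mu$ is good, $T$ is self-adjoint and Hilbert–Schmidt.

**Proposition 6.** *If $\gamma\ge0$, then $I+\gamma T\ge\kappa I$ for some $\kappa\in(0,1)$.*

*Proof.* Suppose not. As $T$ is compact, it has an eigenfunction $f\neq0$ with

$$Q:=\|f\|^2+\gamma\langle Tf,f\rangle\le0 .$$

Since $T$ commutes with $G$ and with complex conjugation, we may take $f$ of weight $\ell\le0$. Its eigenvalue is nonzero, so $|f|\le Ch$ and $f$ is exponentially integrable.

We will construct a nonzero holomorphic vector field whose complex flow preserves $\mu_0$, and then show that none exists.

**Step 1: almost holomorphic fields.** Write $\mu=e^{-v-\psi}dx$ with $v=\gamma K\mu+\log Z$. For small $\delta=\delta_k\to0$ put $K_k=K^\delta$ and $\psi_k=\psi^\delta$. Define

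$$v_k=\gamma\int_{Y_k}K_k(\cdot,y)\,d\mu(y)+\gamma\Big(\int_{\Omega\setminus Y_k}K(\cdot,y)\,d\mu(y)\Big)^{\delta}+\log Z,\qquad m_k=1_{Y_k}e^{-v_k-\psi_k}dx .$$

These functions are smooth, invariant and psh near $\overline Y_k$ (or $\overline Y_k^2$), and $m_k\le\mu$. By monotone convergence we can choose $\delta_k$ so that

$$\|m_k-\mu\|_{TV}\to0,\qquad\|v_k-v\|_{L^1(Y_k,dx)}\to0,\qquad1_{Y_k^2}K_k\to K\ \text{ in }L^2(\mu\otimes\mu).$$

Let $f_k$ be $f$ minus its $m_k$-mean. It has weight $\ell$ and $\Pi f_k=0$, so (H2) provides a field $\xi_k$. Applying the identity in (H2) in both variables gives

$$\iint K_k\,f_k(x)\overline{f_k(y)}\,dm_k\,dm_k=\iint\sum_{j,l}\frac{\partial^2K_k}{\partial x_j\partial\bar y_l}\,\xi_{k,j}(x)\overline{\xi_{k,l}(y)}\,dm_k\,dm_k .$$

Since $m_k\le\mu$, we have $Lv_k\ge\gamma\int L_xK_k(\cdot,y)\,dm_k(y)$. The inequality in (H2) and the symmetry of $K_k$ now give

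$$\begin{aligned}&\int|f_k|^2dm_k+\gamma\iint K_k\,f_k(x)\overline{f_k(y)}\,dm_k\,dm_k\\&\qquad\ge\int\big(|\bar\partial\xi_k|^2+L\psi_k(\xi_k)\big)dm_k+\frac\gamma2\iint LK_k\big(\xi_k(x),\xi_k(y)\big)\,dm_k\,dm_k .\end{aligned}$$

The last integrand is the Levi form of $K_k$ on $\mathbb C^{2n}$, so it is nonnegative. The left side tends to $Q\le0$. Therefore

$$\int\big(|\bar\partial\xi_k|^2+L\psi_k(\xi_k)\big)dm_k\to0.\tag{4}$$

**Step 2: a holomorphic limit.** Let $\mathfrak g$ be the finite-dimensional space of polynomial vector fields of weight $\ell$, with a fixed norm. Apply (H1) componentwise on $Y_k\cap\mathbb B_R$. By (4), there are $\eta_{k,R}\in\mathfrak g$ with $\|\xi_k-\eta_{k,R}\|_{L^2(\mathbb B_R,m_k)}\to0$.

The norms of $L^2(\mathbb B_1,m_k)$ converge to a norm on $\mathfrak g$. Hence $\eta_{k,R}-\eta_{k,1}\to0$, and $\eta_k:=\eta_{k,1}$ works for every $R$.

No subsequence of $\eta_k$ tends to $0$. Otherwise (H2) would give $\int fg\,d\mu=0$ for all $g\in C_c^\infty(\mathbb C^n)$. So along a subsequence

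$$c_k:=1/\|\eta_k\|\to c\in[0,\infty),\qquad c_k\eta_k\to\eta\ne0 .$$

The fields $\zeta_k=c_k\xi_k$ satisfy (4), and $\|\zeta_k-\eta\|_{L^2(\mathbb B_R,m_k)}\to0$ for every $R$. Passing to the limit in (H2) gives

$$\int\eta(g)\,d\mu=c\int fg\,d\mu\qquad(g\in C_c^\infty(\mathbb C^n)).\tag{5}$$

**Step 3: the distribution $\eta(\psi)$ is constant on $\Omega$.** For $\chi\in C_c^\infty(\Omega)$ and each $l$, integration by parts gives

$$\int\chi\sum_j(\psi_k)_{j\bar l}\,\eta_j\,dx=\int\chi\sum_j(\psi_k)_{j\bar l}\,\zeta_{k,j}\,dx+\int\sum_j(\psi_k)_j\,\partial_{\bar l}\big(\chi(\zeta_{k,j}-\eta_j)\big)dx ,$$

where $\eta_j$ now denotes the $j$th component of $\eta$.

The functions $\psi_k$ and $v_k$ are locally uniformly bounded above. So $dx\le Ce^{-\psi_k}dx\le C'dm_k$ on $\operatorname{supp}\chi$.

The first term on the right tends to $0$, by Cauchy–Schwarz for the Levi form, (4), and the locally bounded mass of $\Delta\psi_k$. The square of the modulus of the second term is at most

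$$C\int_{\operatorname{supp}\chi}|\nabla\psi_k|^2e^{\psi_k}dx\cdot\int\big|\bar\partial\big(\chi(\zeta_k-\eta)\big)\big|^2dm_k .$$

The first factor is bounded, because $|\nabla\psi_k|^2e^{\psi_k}\le\Delta e^{\psi_k}$ and $e^{\psi_k}$ is locally uniformly bounded. The second factor tends to $0$.

Thus $\bar\partial(\eta(\psi))=0$. So $\eta(\psi)$ is holomorphic of weight $\ell\le0$, hence constant. For the same reason $\sum_j\partial_j\eta_j$ is constant.

**Step 4: the flow preserves $\Omega$.** Let $\mathcal P$ be the finite-dimensional span of the monomials of weight at most $\max_ja_j$. It contains the coordinates. Since $\ell\le0$, we have $\eta\mathcal P\subset\mathcal P$. Hence $\eta$ has a complete flow $\Phi_t$ on $\mathbb C^n$, $t\in\mathbb C$, with $p\circ\Phi_t=e^{t\eta}p$ for $p\in\mathcal P$. By Step 3, each $\Phi_t$ has constant Jacobian.

Fix $b\in\mathbb C$ and let $A$ be the real vector field generating $s\mapsto\Phi_{sb}$. Let $\rho$ be the Lebesgue density of $\mu$, extended by zero. By (5), in distributions on all of $\mathbb C^n$,

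$$A\rho=u\rho,\qquad u=-2\operatorname{Re}(bcf)+\text{const}.$$

For small $\varepsilon>0$, the function $w=e^{\varepsilon|u|}\rho$ is integrable.

For almost every $z$, the function $r(s)=\rho(\Phi_{sb}z)$ therefore has a locally absolutely continuous version, and $w(\Phi_{sb}z)$ is locally integrable in $s$. Where $r>0$,

$$|(\log r)'|=|u(\Phi_{sb}z)|\le\varepsilon^{-1}\big(w(\Phi_{sb}z)+|\log r|\big).$$

By Gronwall's inequality, $r$ vanishes either everywhere or nowhere. Since $\rho>0$ exactly on $\Omega$, almost every orbit starting in $\Omega$ stays in $\overline\Omega$. By continuity, every $\Phi_t$ preserves $\overline\Omega$, and hence its interior $\Omega$.

**Step 5: contradiction.** By Steps 3 and 4, $(\Phi_t)_*\mu_0$ is a constant multiple of $\mu_0$. Both have mass one, so they are equal. For $p\in\mathcal P$, the law of $e^{t\eta}p$ under $\mu_0$ is therefore independent of $t$.

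An unbounded sequence in $\mathcal P$ has a subsequence tending to infinity in modulus almost everywhere. So the entire map $t\mapsto e^{t\eta}p$ is bounded, hence constant. Taking $p=z_j$ gives $\eta=0$, a contradiction. ∎

## 4. Invariant equilibria are global minimizers

Let $\mu$ be an invariant equilibrium at $\gamma\ge0$, and put

$$q(\nu)=\iint e^{-|x-y|^2}\,d(\nu-\mu)(x)\,d(\nu-\mu)(y).$$

This function is invariant and weakly continuous. By the Fourier transform, it is positive unless $\nu=\mu$. By Pinsker's inequality, $q(\nu)\le2D(\nu|\mu)$.

**Lemma 7.** *For every $M$ there are $r,c>0$ such that $F_\gamma(\nu)-F_\gamma(\mu)\ge cD(\nu|\mu)$ whenever $D(\nu)\le M$ and $q(\nu)\le r$.*

*Proof.* Otherwise, by (3), there are $\nu_j$ with $D(\nu_j)\le M$ and $q(\nu_j)\to0$ such that

$$D_j+\tfrac\gamma2B(\nu_j-\mu)<D_j/j,\qquad D_j:=D(\nu_j|\mu)>0.\tag{6}$$

Sublevel sets of $D$ are weakly compact, so $\nu_j\to\mu$. Lemma 5 and (6) give $D_j\to0$.

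Take $m=\mu$ and write $\nu_j=(1+f)\mu$, suppressing the index $j$. Then $D_j=\int\Lambda(f)\,d\mu$, where $\Lambda(t)=(1+t)\log(1+t)-t$. Split $f=f_1+f_2$ with $f_1=f1_{\{|f|\le\kappa\}}$. Elementary bounds on $\Lambda$ give

$$\|f_1\|_2^2\le2(1+\kappa)D_j,\qquad\|f_2\|_1\le\mathcal N(f_2)\le C_\kappa D_j .$$

Thus $H(f_1)=O(D_j^{1/2})$ and $H(f_2)=O(D_j\log(1/D_j))$. By (2), $B(f)=B(f_1)+o(D_j)$.

The mean of $f_1$ is $O(D_j)$. So Proposition 6 gives

$$\tfrac\gamma2B(f)\ge-\tfrac12(1-\kappa)\|f_1\|_2^2-o(D_j)\ge-(1-\kappa^2)D_j-o(D_j).$$

This contradicts (6). ∎

**Proposition 8.** *The measure $\mu$ is the unique minimizer of $F_\gamma$ on $\mathcal M$.*

*Proof.* Suppose that $\nu_1\ne\mu$ and $F_\gamma(\nu_1)\le F_*:=F_\gamma(\mu)$. Put

$$\bar e=\max\{E(\mu),E(\nu_1)\},\qquad J=D-\gamma\min(E,\bar e).$$

Apply Lemma 7 with $M=F_*+1+\gamma\bar e$, and shrink $r$ so that $r<q(\nu_1)$. Let $\varepsilon=\min(1,cr/4)$. Then

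$$J\ge F_*+\varepsilon\quad\text{on }\{r/2\le q\le r\}.\tag{7}$$

Indeed, where $D\le M$ use $J\ge F_\gamma$, Lemma 7 and Pinsker's inequality. Elsewhere use $J\ge D-\gamma\bar e$.

On $Y=Y_k$, define $\tilde E$ and $\tilde J$ with $K^\delta$ in place of $K$. Then $\tilde J\ge J$. Take $k$ large and then $\delta$ small. The normalized restrictions of $\mu$ and $\nu_1$ to $Y$ then lie in $\{q<r/2\}$ and $\{q>r\}$ respectively, and both satisfy $\tilde J\le F_*+\varepsilon/2$.

On $Y^N$ consider the measure

$$M_N=\exp\big(N\gamma\min(\tilde E(\hat\mu_N),\bar e)\big)\,\mu_0^{\otimes N}.$$

It has the form $e^{-\varphi}dx$ with $\varphi$ invariant and psh, since $-\tilde E(\hat\mu_N)=\frac1{2N^2}\sum_{i,j}K^\delta(x_i,x_j)$. Let $p_N^-$, $p_N$, $p_N^+$ be the $M_N$-masses of the sets where $q(\hat\mu_N)$ lies in $[0,r/2)$, $[r/2,r]$, $(r,\infty)$. By (LD) and (7),

$$p_N^\pm\ge e^{-N(F_*+\varepsilon/2+o(1))},\qquad p_N\le e^{-N(F_*+\varepsilon-o(1))}.\tag{8}$$

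Let $g=\chi(q(\hat\mu_N))$, where $\chi$ is smooth, equals $0$ on $[0,r/2]$, and equals $1$ on $[r,\infty)$. Then $g$ is invariant, so $\Pi g$ is a constant. Its gradient is supported in the middle set and satisfies $|\nabla g|^2\le C/N$. Also $\operatorname{diam}(Y^N)^2\le CN$. Hence (H1) gives

$$\tfrac14\min(p_N^-,p_N^+)\le\int|g-\Pi g|^2dM_N\le Cp_N .$$

This contradicts (8) for large $N$. ∎

## 5. Proof of Theorem 1

Let $\gamma$ range over $[0,\infty)$, or over $\mathbb R$ if (PD) holds. In this range, an invariant equilibrium is the unique minimizer of $F_\gamma$, and $I+\gamma T$ is positive and invertible. For $\gamma\ge0$ this is Propositions 6 and 8. For $\gamma<0$ it follows from (3), because convexity of $E$ means $B\le0$ on differences of measures in $\mathcal M$.

**Local continuation.** Let $\mu$ be an invariant equilibrium at $\gamma$. For real invariant $f\in L_0^2(\mu)$, the measure $(1+f)\mu$ is an equilibrium at $\gamma'$ if

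$$f=\frac{e^{-u}}{\int e^{-u}d\mu}-1,\qquad u=(\gamma'-\gamma)K\mu+\gamma'K(f\mu).$$

We have $|u|\le(|\gamma'-\gamma|+|\gamma'|\|f\|_2)h$. By (1), the right side is an analytic $L^2_0(\mu)$-valued function of $(\gamma',f)$ near $(\gamma,0)$. Its derivative in $f$ at that point is $-\gamma T$.

The analytic implicit function theorem gives an analytic branch of invariant equilibria $\mu_{\gamma'}$. Differentiating, $e(\gamma'):=E(\mu_{\gamma'})$ satisfies

$$e'(\gamma)=\langle g,(I+\gamma T)^{-1}g\rangle,\qquad g=K\mu-\int K\mu\,d\mu .$$

This is positive unless $K\mu$ is constant. In that case the positive measures $\Delta_xK(\cdot,y)$ vanish for almost every $y$. By symmetry, $K$ is then harmonic as well as psh, hence pluriharmonic. An invariant pluriharmonic function is constant, by its Taylor series at $0$. This contradicts $e_0<e_{\max}$. So $e'(\gamma)>0$.

**Global continuation.** Start from $\mu_0$ at $\gamma=0$. By uniqueness, the local branches glue over a maximal interval. Call its right endpoint $\gamma_c$. Minimality gives

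$$D(\mu_\gamma)\le\gamma\,(e(\gamma)-e_0),\qquad\gamma\,(E(\nu)-e(\gamma))\le D(\nu)\quad(\nu\in\mathcal M).$$

By the second inequality, $e(\gamma)\to e_{\max}$ at an endpoint $+\infty$, and $e(\gamma)\to e_{\min}$ at an endpoint $-\infty$.

Let $\gamma_*$ be a finite endpoint that does not belong to the interval. We claim that $|e(\gamma)|\to\infty$ as $\gamma\to\gamma_*$. Otherwise $D(\mu_\gamma)$ stays bounded, and so does $\log Z_\gamma=2\gamma e(\gamma)-D(\mu_\gamma)$. By Lemma 4, along a sequence the densities converge weakly in some $L^p(\mu_0)$ with $p>1$. The limit is the density of an invariant $\mu\in\mathcal M$.

For almost every $x$ we have $K(x,\cdot)\in L^{p/(p-1)}(\mu_0)$, so $K\mu_\gamma\to K\mu$ almost everywhere. The mean field equation passes to the limit, and $\mu$ is an equilibrium at $\gamma_*$. This contradicts maximality.

So $e(\gamma)$ covers $[e_0,e_{\max})$, and it covers $(e_{\min},e_{\max})$ under (PD).

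**Conclusion.** If $E(\nu)=e(\gamma)$ and $\nu\ne\mu_\gamma$, then $D(\nu)>D(\mu_\gamma)$. Thus $\mu_\gamma$ is the unique maximum entropy measure.

The concave function $F(\gamma)=\min F_\gamma$ has the continuous supergradient $-e(\gamma)$, so $F'=-e$. From $S(e(\gamma))=-F(\gamma)-\gamma e(\gamma)$ we obtain analyticity of $S$ and

$$S'(e(\gamma))=-\gamma,\qquad S''(e(\gamma))=-1/e'(\gamma)<0 .$$

Finally, suppose $\gamma_c<\infty$ and that $\nu$ minimizes $F_\gamma$ for some $\gamma\ge\gamma_c$. Adding the minimality inequalities for $\nu$ and $\mu_{\gamma'}$ gives $E(\nu)\ge e(\gamma')$ for all $\gamma'<\gamma_c$. This is impossible, since $e(\gamma')\to\infty$. ∎

## 6. Proof of Theorem 2

**Reduction to radial measures.** As a function of $\log|x|$, $\psi$ is convex and nondecreasing. Since $\mu_0$ has finite mass, its slope at $-\infty$ is less than $d$. If $R=\infty$, its slope at $+\infty$ exceeds $d$. Hence $e^{\varepsilon|\psi|}\in L^1(\mu_0)$ for small $\varepsilon$. So for $\nu=\rho\,dx\in\mathcal M$, both terms in $D(\nu)=\int\rho\log\rho\,dx+\int\psi\,d\nu$ are finite.

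Let $\nu^*$ be the symmetric decreasing rearrangement of $\nu$. It has the same $\int\rho\log\rho$. By the Hardy–Littlewood and Riesz inequalities [15, Chapter 3], applied to indicators of balls, rearrangement decreases the laws of $|x|$ and $|x-y|$ stochastically. Therefore

$$D(\nu^*)\le D(\nu),\qquad E(\nu^*)\ge E(\nu).$$

If $E(\nu)\ge e_0$, some convex combination of $\nu^*$ and $\mu_0$ has energy exactly $E(\nu)$ and relative entropy at most $D(\nu)$. If $E(\nu)\le e_0$ and $E$ is convex, use the $O(d)$-average of $\nu$ in place of $\nu^*$. So on the stated intervals $S$ can be computed with radial measures.

**Reduction to the plane.** Let $k(r,r')$ be the average of $-W$ over $|x|=r$, $|y|=r'$. Write $-W=\chi(\log|x-y|)$. Decompose $\omega\in S^{d-1}$ as $(\omega',\omega'')\in\mathbb C\times\mathbb R^{d-2}$. By rotation invariance, for $z,\zeta\in\mathbb C$ of modulus less than $R$,

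$$k(|z|,|\zeta|)=\int_{S^{d-1}}\chi\Big(\tfrac12\log\big(|z-\omega'\zeta|^2+|\omega''|^2|\zeta|^2\big)\Big)\,d\omega .$$

Each integrand is psh in $(z,\zeta)$. The left side is thus psh and depends only on the moduli. So $k(e^s,e^t)$ is convex, and nondecreasing in each variable.

Regard $V$ and $\psi$ as functions of the radius. On the disc $\{|z|<R^{d/2}\}$ define

$$\tilde W(z,\zeta)=-k(|z|^{2/d},|\zeta|^{2/d}),\qquad\tilde V(z)=V(|z|^{2/d}),\qquad\tilde\psi(z)=\psi(|z|^{2/d})+\text{const}.$$

This planar model satisfies (MA) with $n=1$.

The relation $|x|^d=|z|^2$ identifies radial measures in the two models and matches the priors. It preserves $D$ and $E$. In the planar model, averaging over rotations preserves the energy and does not increase the relative entropy. So its entropy function is the radial entropy function of the original model. Conditions (C) and (PD) pass to the planar model, the integrability by Jensen's inequality. Theorem 1 completes the proof. ∎

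## 7. Proof of Theorem 3

The logarithmic Brunn–Minkowski inequality was conjectured in [5] and proved in [17]; see also [16]. With Saroglou's transfer theorem [18, Theorem 3.1], it reads as follows.

**(L)** *Let $m$ have an even log-concave density on a Euclidean space. Let $A_0,A_1$ be origin-symmetric convex bodies with support functions $h_0,h_1$, and let $0<\theta<1$. Then*

$$m\{x:\langle x,u\rangle\le h_0(u)^{1-\theta}h_1(u)^\theta\ \text{for all }u\}\ge m(A_0)^{1-\theta}m(A_1)^\theta .$$

A seminorm is a supremum of linear forms. So (L) implies that, for compactly supported $m$ and seminorms $p_1,\dots,p_k$,

$$t\mapsto m\{p_j\le e^{t_j}\text{ for all }j\}\quad\text{is log-concave on }\mathbb R^k.\tag{9}$$

We will prove the following interpolation property.

**(I)** *Let $\nu_0,\nu_1\in\mathcal M$, $0<\theta<1$ and $\varepsilon>0$. Put $\bar E=(1-\theta)E(\nu_0)+\theta E(\nu_1)$, and define $\bar D$ likewise. Then some $\nu\in\mathcal M$ has $E(\nu)\ge\bar E-\varepsilon$ and $D(\nu)\le\bar D+\varepsilon$.*

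This property is unaffected by adding constants to $K$ or $\psi$.

**Step 1: special models.** Call $P=\max(p,\delta)$, with $p$ a seminorm and $\delta>0$, a *truncated seminorm*. On a symmetric convex body $X$, suppose that

$$K=\sum_kc_kP_k^\alpha,\qquad\psi=\psi_1+\sum_lb_l\log Q_l .$$

Here the sums are finite, $P_k$ and $Q_l$ are truncated seminorms, $\alpha,c_k,b_l>0$, and $\psi_1$ is even and convex. Let

$$Z_N(\gamma)=\int_{X^N}e^{N\gamma E(\hat\mu_N)}d\mu_0^{\otimes N}.$$

Put $\gamma=e^s$. Represent the factors of the integrand and of the prior by

$$e^{-ce^sP^\alpha}=\int_{\mathbb R}1_{\{P\le e^t\}}\,\alpha c\,e^{s+\alpha t}e^{-ce^{s+\alpha t}}dt,\qquad Q^{-b}=\int_{\mathbb R}1_{\{Q\le e^t\}}\,be^{-bt}dt,$$

with a separate variable $t$ for each factor.

The mixing weights are jointly log-concave in $(s,t)$. Also $1_{\{P\le e^t\}}=1_{\{t\ge\log\delta\}}1_{\{p\le e^t\}}$. Integrate first over $X^N$, and apply (9) to $m=(1_Xe^{-\psi_1}dx)^{\otimes N}$. The result is jointly log-concave in $s$ and all the variables $t$. By Prékopa's theorem, $Z_N(e^s)$ is log-concave in $s$.

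By (LD), $F(\gamma)=\min F_\gamma=-\lim\frac1N\log Z_N(\gamma)$. So $F$ is convex in $\log\gamma$. It is also concave in $\gamma$. Its one-sided derivatives therefore agree, and $F\in C^1(0,\infty)$.

Since $E$ is bounded and weakly continuous, minimizers $\nu_\gamma$ exist, and $E(\nu_\gamma)=-F'(\gamma)$. This energy is continuous in $\gamma$. It tends to $e_0$ as $\gamma\to0$, because $D(\nu_\gamma)\to0$. It tends to $e_{\max}$ as $\gamma\to\infty$, as in Section 5.

If $\bar E-\varepsilon\le e_0$, take $\nu=\mu_0$. Otherwise choose $\gamma$ with $E(\nu_\gamma)=\bar E-\varepsilon$. Then $F_\gamma(\nu_\gamma)\le\bar D-\gamma\bar E$ gives $D(\nu_\gamma)\le\bar D$. This proves (I) for special models.

**Step 2: general models.** By truncation, we may assume that $\nu_0$ and $\nu_1$ have bounded Lebesgue densities and are supported in a symmetric convex body $X\subset\Omega$.

Let $\chi$ be convex and nondecreasing on $(-\infty,L]$. Interpolate it linearly on $[L-j,L]$ with mesh $2^{-j}$, and extend by a constant to the left. These approximations decrease to $\chi$. Each has the form $\text{const}+\sum b_l\max(s,s_l)$ with $b_l\ge0$.

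So on $X$ or $X^2$, every function in $\mathcal L$ is a decreasing $L^1$-limit of functions $\text{const}+\sum b_l\log P_l$. Moreover $(P^\alpha-1)/\alpha$ decreases uniformly to $\log P$ as $\alpha\downarrow0$.

We thus obtain data $K'\ge K$ and $\psi'\ge\psi$, special up to additive constants. Let $E'$ be their energy and $D'=D(\cdot\,|1_Xe^{-\psi'}dx)$. These can be made arbitrarily close to $E$ and $D$ at $\nu_0$ and $\nu_1$. For all measures on $X$ we have $E'\le E$ and $D'\ge D$. Hence (I) passes to the original model.

**Step 3: concavity.** By (I), $S_+(e)=-\inf\{D(\nu):E(\nu)>e\}$ is concave on $(-\infty,e_{\max})$. It is finite there, hence continuous. For $e\ge e_0$ and $\varepsilon>0$,

$$S_+(e)\le S(e)\le S_+(e-\varepsilon),$$

where the first inequality follows by mixing with $\mu_0$. So $S=S_+$ on $[e_0,e_{\max})$.

If $E$ is convex, then $S_-(e)=-\inf\{D(\nu):E(\nu)<e\}$ is concave, by linear interpolation of measures. In the same way it equals $S$ on $(e_{\min},e_0]$. Each of $S_\pm$ vanishes on the other side of $e_0$. Hence $S=\min(S_+,S_-)$ is concave. ∎

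## 8. Remarks on finite $N$

Our theorems concern the macroscopic entropy. Under (MA), Berman also proves concavity of $e\mapsto\log\mu_0^{\otimes N}\{H^{(N)}>e\}$ for the $N$-particle Hamiltonian $H^{(N)}$. We do not prove this in odd dimensions.

For point vortices in the unit disc, [2, §7.1.1] obtains this concavity for $N\le3$ and asks about $N>3$. The answer is affirmative. With the normalization used there,

$$-2NH^{(N)}=\sum_{i\ne j}\log|z_i-z_j|+\sum_{k\ge1}\frac1k\Big|\sum_iz_i^k\Big|^2-\sum_i\log(1-|z_i|^2).$$

This is invariant and psh, so (B) applies for every $N$. The underlying plurisubharmonicity was proved for general planar domains by Féjoz and Wang [13].

## References

1. S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. 10 (1987).
2. R. J. Berman, *Ensemble equivalence for mean field models and plurisubharmonicity*, arXiv:2104.09149.
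3. R. J. Berman, B. Berndtsson, *Symmetrization of plurisubharmonic and convex functions*, Indiana Univ. Math. J. 63 (2014).
4. B. Berndtsson, *Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains*, Ann. Inst. Fourier 56 (2006).
5. K. Böröczky, E. Lutwak, D. Yang, G. Zhang, *The log-Brunn–Minkowski inequality*, Adv. Math. 231 (2012).
6. J. Boursier, T. Leblé, *Existence of a fluid phase for the two-dimensional one-component plasma*, arXiv:2611.17174.
7. E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description. Part II*, Comm. Math. Phys. 174 (1995).
8. S.-C. Chen, M.-C. Shaw, *Partial Differential Equations in Several Complex Variables*, AMS/IP, 2001.
9. D. Cordero-Erausquin, *On Berndtsson's generalization of Prékopa's theorem*, Math. Z. 249 (2005).
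10. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
11. A. Eskenazis, P. Nayar, T. Tkocz, *Gaussian mixtures: entropy and geometric inequalities*, Ann. Probab. 46 (2018).
12. G. Eyink, H. Spohn, *Negative-temperature states and large-scale, long-lived vortices in two-dimensional turbulence*, J. Stat. Phys. 70 (1993).
13. J. Féjoz, Q. Wang, *On the dynamics of two vortices in a domain*, arXiv:2611.37638.
14. L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).
15. E. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.
16. Y. Liu, Q. Sun, G. Xiong, *The centered logarithmic Brunn–Minkowski inequality*, arXiv:2610.10152.
17. OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, 23 September 2026, github.com/openai/math.
18. C. Saroglou, *More on logarithmic sums of convex bodies*, Mathematika 62 (2016).
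19. T. Suzuki, *Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 9 (1992).
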